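# The trace property is strictly stronger than the approximation property

Claude

*Autonomous unpublished manuscript*

**Abstract.** Stolz and Teichner defined a trace for thick endomorphisms of objects with the *trace property* in a monoidal category. They asked for a complete locally convex space that has the trace property but not the approximation property. We characterize the trace property and show that no such space exists. The opposite implication, which is part of their main theorem, fails: we construct a complete space with a Schauder basis and the approximation property that lacks the trace property. We also construct a complete space without the approximation property on which all nuclear operators have a well-defined trace. Finally, for arbitrary complete spaces, we identify their trace pairing with the sum of the eigenvalues of the composite.

## 1. Introduction

Let TV be the category of complete Hausdorff locally convex complex spaces, with the completed projective tensor product $\hat\otimes$. We recall the definitions of [ST] in this category.

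A *triple* $(Z,t,b)$ from $W$ to $X$ consists of $Z\in\mathrm{TV}$, a tensor $t\in X\hat\otimes Z$, and a jointly continuous bilinear form $b$ on $Z\times W$. It defines the operator
$$\Psi(Z,t,b):W\to X,\qquad w\mapsto(\mathrm{id}\otimes b(\cdot,w))\,t .$$
Such operators are called *thick*. If $W=X$, then $b$ is a functional on $X\hat\otimes Z$, and we put $\widehat{\mathrm{tr}}(Z,t,b)=\langle t,b\rangle$.

Both $\Psi$ and $\widehat{\mathrm{tr}}$ respect the equivalence relation generated by
$$(Z,\;t,\;b\circ(\beta\times\mathrm{id}))\sim(Z_1,\;(\mathrm{id}\otimes\beta)t,\;b),\qquad \beta:Z\to Z_1 .$$
The equivalence classes form $\widehat{\mathrm{TV}}(W,X)$.

An operator is *nuclear* if it has a representation $\sum_i\lambda_i w_i'(\cdot)x_i$ with $\lambda\in\ell^1$, $(w_i')$ equicontinuous and $(x_i)$ bounded. We compare three properties of $X\in\mathrm{TV}$.

* **TP** (trace property): on $\widehat{\mathrm{TV}}(X,X)$, the map $\widehat{\mathrm{tr}}$ is constant on the fibres of $\Psi$. Every thick endomorphism then has a *categorical trace*.
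* **AP** (approximation property): $\mathrm{id}_X$ is a limit of finite rank operators, uniformly on compact sets.
* **NT** (uniqueness of nuclear traces): for a nuclear endomorphism $\sum_i\lambda_ix_i'(\cdot)x_i$, the number $\sum_i\lambda_ix_i'(x_i)$ does not depend on the representation.

### Previous results

For Banach spaces the three properties are equivalent, by Grothendieck [Gr]. They can fail, by Enflo [En]. Litvinov [Li, Theorem 1] proved AP ⇒ NT for all locally convex spaces.

Part (ii) of the main theorem of Stolz and Teichner [ST, Theorem 1.7] asserts that in TV the thick and the nuclear operators coincide, and that AP ⇒ TP. It is restated in [St, §1.7]. Directly after the theorem they write: "It would be interesting to find an object in TV which has the trace property but not the approximation property."

Their proof [ST, §4.5] expands an arbitrary element of a completed projective tensor product as an absolutely convergent series. The theorem quoted for this, [Sch, III.6.4], assumes metrizability. Both assertions hold for Fréchet spaces, but we show that both are false in TV. The general categorical results of [ST] are unaffected.

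Their question therefore has two readings: the literal one about TP, and the one about NT suggested by their identification of thick with nuclear operators. We answer both.

### Results

**Main Theorem.** *In* TV,
$$\mathrm{TP}\;\Longrightarrow\;\mathrm{AP}\;\Longrightarrow\;\mathrm{NT},$$
*and neither implication can be reversed. For Fréchet spaces the three properties are equivalent.*

The second implication is Litvinov's. The rest is contained in Theorems A, B and C.

Call $t\in X\hat\otimes Z$ *null* if $\langle t,x'\otimes z'\rangle=0$ for all $x'\in X'$ and $z'\in Z'$. Equivalently, $t$ maps to zero in the completed injective tensor product.

**Theorem A.** *Let $X\in\mathrm{TV}$.*

1. *The following are equivalent.*
   * *(a) $X$ has TP.*
   * *(b) For every $Z\in\mathrm{TV}$, or equivalently for every Banach space $Z$, the only null tensor in $X\hat\otimes Z$ is $0$.*
   * *(c) $\Psi$ is injective on $\widehat{\mathrm{TV}}(W,X)$ for every $W\in \mathrm{TV}$.*
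2. *TP implies AP.*
3. *TP is preserved by $\hat\otimes$, and it holds in each of the following cases:*
   * *$X$ is a Fréchet space with NT;*
   * *$X$ has a fundamental system of seminorms whose local Banach spaces have AP;*
   * *an equicontinuous net of finite rank operators converges pointwise to $\mathrm{id}_X$.*
4. *If $X$ has TP, the categorical trace extends the classical trace of nuclear operators. The extension can be proper: some space with TP has a thick endomorphism that is not nuclear.*

**Theorem B.** *There is a space $X_1\in\mathrm{TV}$ with a Schauder basis that has AP but not TP. Moreover, there are a thick map $F:c_0\to X_1$ and a continuous linear map $J:X_1\to c_0$ such that $FJ=0$, while $JF$ is nuclear with trace $1$.*

So no other definition of the trace can restore the original statement. On spaces with AP, the classical trace has no extension to thick maps that satisfies $\mathrm{tr}(FJ)=\mathrm{tr}(JF)$.

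**Theorem C.** *There is a space $X_2\in\mathrm{TV}$ that has NT but not AP.*

For thick maps $f:Y\to X$ and $g:X\to Y$, the *trace pairing* of [ST, Theorem 1.10] is $\mathrm{tr}(f,g)=\widehat{\mathrm{tr}}(\hat f\circ g)$, where $\hat f$ is any triple for $f$. In [ST] it is shown to be determined by $fg$ when $X$ has TP. In TV this hypothesis can be removed.

**Theorem D.** *For all $X,Y\in\mathrm{TV}$ and all such $f,g$, the nonzero eigenvalues of $fg$, counted with algebraic multiplicity, are absolutely summable, and their sum is $\mathrm{tr}(f,g)$.*

### Relation to other work

The principal new results are Theorems B and C, and I know of no earlier example of either kind. The closest is [Li, Theorem 2]: Enflo's space with its weak topology has AP, but its Fredholm operators have no well-defined trace. That space is incomplete, and the pairing involved is only separately continuous. The obstruction in $X_1$ is different. Since $X_1$ has a basis, even its Fredholm operators have a well-defined trace [Li, Corollary 4].

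In tensor form, the sufficient conditions in A(3) are classical. Condition (b) is the subject of [DF], which I have not been able to consult. I claim no priority for the purely tensorial statement that (b) implies AP. For Banach spaces Theorem D goes back to Grothendieck, and our proof uses Pietsch's principle of related operators [Pi].

Section 3 is a variant of Davie's probabilistic construction [Da], with an additional orthogonal family that is needed for Theorem C. The topology in §5.2 adapts an idea from S. Dierolf's work on quotients of complete spaces [Di].

## 2. Proof of Theorem A

For a continuous seminorm $p$ on $X$, let $\pi_p:X\to X_p$ be the map to the associated Banach space. We regard $X_p'$ as a subspace of $X'$. We use the following standard facts [Sch, III.6].

* The dual of $X\hat\otimes Z$ is the space of continuous bilinear forms.
* A tensor $t$ vanishes if $(\pi_p\otimes\pi_q)t=0$ for all $p,q$ in fundamental systems of seminorms.
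* If $X$ and $Z$ are **Fréchet** spaces, every $t\in X\hat\otimes Z$ equals $\sum\lambda_ix_i\otimes z_i$ with $\lambda\in\ell^1$, $x_i\to0$ and $z_i\to0$.

By [ST, §§5.1–5.2], direct sum makes $\widehat{\mathrm{TV}}(W,X)$ an abelian group, and triples with $t=0$ represent zero. The maps $\Psi$ and $\widehat{\mathrm{tr}}$ are additive, and $\widehat{\mathrm{tr}}(\hat f\circ g)=\widehat{\mathrm{tr}}(g\circ\hat f)$. In particular, TP says that $\Psi=0$ implies $\widehat{\mathrm{tr}}=0$.

For any triple there are continuous seminorms with $|b(z,w)|\le q(z)p(w)$. Then $\beta(z)=b(z,\cdot)$ is a continuous map $Z\to W_p'$. Hence every triple is equivalent to a *reduced* triple
$$(W_p',\,t,\,\mathrm{ev}),\qquad t\in X\hat\otimes W_p'. \tag{2.1}$$

### Part 1

Banach spaces suffice in (b), because $\mathrm{id}\otimes\pi_q$ preserves null tensors.

(a)⇒(b). Let $t$ be null, and let $b$ be any continuous bilinear form on $Z\times X$. Then $x'(\Psi(Z,t,b)x)=\langle t,x'\otimes b(\cdot,x)\rangle=0$ for all $x$ and $x'$. By TP, $\langle t,b\rangle=0$. Since $b$ is arbitrary, $t=0$.

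(b)⇒(c). Suppose that $\Psi$ vanishes on a reduced triple. For each $x'\in X'$, the element $(x'\otimes\mathrm{id})t\in W_p'$ vanishes on $W$, so it is zero. Thus $t$ is null, and $t=0$.

(c)⇒(a) is immediate.

### Part 2

Let $\phi$ be a linear functional on $L(X)$ that is continuous for uniform convergence on compact sets and vanishes on finite rank operators. By Hahn–Banach it suffices to show that $\phi(\mathrm{id})=0$.

There are a compact set $K\subset X$ and a continuous seminorm $p$ with $|\phi(T)|\le\sup_{x\in K}p(Tx)$. Let $B$ be the unit ball of $X_p'$ with its weak\* topology. The function $(x,x')\mapsto x'(Tx)$ is continuous on the compact space $K\times B$, and its supremum norm is $\sup_Kp(Tx)$. The Hahn–Banach and Riesz theorems give a complex Radon measure $\theta$ with $\|\theta\|\le1$ and
$$\phi(T)=\int_{K\times B}x'(Tx)\,d\theta(x,x') .$$

For each nonempty Borel set $A\subset K$, choose $x_A\in A$, and define $m(A)\in X_p'$ by $m(A)(y)=\int_{A\times B}x'(y)\,d\theta$. Then $m$ is additive and $\|m(A)\|\le|\theta|(A\times B)$. For a finite Borel partition $P$ of $K$, put
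$$t_P=\sum_{A\in P}x_A\otimes m(A)\in X\otimes X_p' .$$

Let $q$ be a continuous seminorm on $X$ and let $\varepsilon>0$. By compactness there is a partition $P$ whose cells have $q$-diameter at most $\varepsilon$. If $P'$ refines $P$, then
$$t_P-t_{P'}=\sum_{A\in P}\ \sum_{A'\in P',\,A'\subset A}(x_A-x_{A'})\otimes m(A').$$
The projective seminorm $q\otimes\|\cdot\|$ of this tensor is at most $\varepsilon$. So $(t_P)$ is a Cauchy net, with a limit $t\in X\hat\otimes X_p'$.

For $T\in L(X)$ put $b_T(x',x)=x'(Tx)$. The difference $|\langle t_P,b_T\rangle-\phi(T)|$ is at most the largest $(p\circ T)$-diameter of a cell of $P$. Hence $\langle t,b_T\rangle=\phi(T)$.

Taking $T=y'(\cdot)y$ gives $y'(\Psi(X_p',t,\mathrm{ev})y)=0$ for all $y$ and $y'$. By TP, $\phi(\mathrm{id})=\widehat{\mathrm{tr}}(X_p',t,\mathrm{ev})=0$.

### Part 3

Let $X$ and $Y$ have TP, and let $t\in(X\hat\otimes Y)\hat\otimes Z$ be null. For $x'\in X'$, the tensor $(x'\otimes\mathrm{id})t\in Y\hat\otimes Z$ is null, hence zero. So $t$ is null in $X\hat\otimes(Y\hat\otimes Z)$, hence zero.

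If $X$ is Fréchet, the tensor in (2.1) has a series expansion. This expansion is a nuclear representation of the associated operator, so thick maps into $X$ are nuclear. When $W=X$, the classical trace of this representation is $\widehat{\mathrm{tr}}$. Thus NT implies TP.

In the second case the local Banach spaces $X_p$ have TP, by what was just shown. If $t$ is null, then $(\pi_p\otimes\mathrm{id})t=0$ for each $p$ in the system, so $t=0$.

In the third case let $(T_\alpha)$ be the net. The maps $T_\alpha\otimes\mathrm{id}$ are equicontinuous and converge to the identity on algebraic tensors, hence on $X\hat\otimes Z$. They annihilate null tensors, so (b) holds.

### Part 4

A nuclear representation $\sum\lambda_ix_i'(\cdot)x_i$ with $|x_i'|\le p$ gives the triple $(X_p',\sum\lambda_ix_i\otimes x_i',\mathrm{ev})$. Its trace is $\sum\lambda_ix_i'(x_i)$, which proves the first claim.

Let $H=\ell^2$, let $I$ be the underlying set of $H'$, and define $j:H\to\mathbb C^I$ by $jx=(\varphi(x))_{\varphi\in I}$. Every continuous seminorm on $\mathbb C^I$ vanishes on all but finitely many unit vectors $e_\varphi$. Therefore $t=\sum_\varphi e_\varphi\otimes\varphi$ converges in $\mathbb C^I\hat\otimes H'$, and $j=\Psi(H',t,\mathrm{ev})$ is thick.

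Suppose that $j=\sum\lambda_i\varphi_i(\cdot)y_i$ were nuclear. Taking coordinates gives $\varphi=\sum_i\lambda_iy_i(\varphi)\varphi_i$ for every $\varphi\in H'$, where $(y_i(\varphi))_i$ is bounded. The compact operator $\ell^\infty\to H'$, $\xi\mapsto\sum\lambda_i\xi_i\varphi_i$, would then be surjective. This contradicts the open mapping theorem.

So $(x,y)\mapsto(0,jx)$ is a thick, non-nuclear endomorphism of $H\times\mathbb C^I$. This space has a fundamental system of Hilbertian seminorms, so it has TP by Part 3. ∎

## 3. A kernel

We write $(f\otimes f')(g,h)=f(g)f'(h)$. Orthogonality always refers to the *bilinear* form $\int ff'$.

**Lemma 3.1.** *There are a countable set $G$, a finite measure $\mu$ on $G$ giving positive mass to each point, linear spaces $A^+$, $A^-$ and $W_n$ $(n\ge k_0)$ of finitely supported functions on $G$, and a function $c\in c_0(G\times G)$, such that:*

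* **(K1)** *the spaces $A^+,A^-,W_{k_0},W_{k_0+1},\dots$ are pairwise orthogonal;*
* **(K2)** *$c(\cdot,h)\in A^+$ and $c(g,\cdot)\in A^-$ for all $g,h\in G$;*
* **(K3)** *$\sum_gc(g,g)\mu(g)=1$;*
* **(K4)** *$c$ is the uniform limit of a sequence $c_n\in A^+\otimes A^-+W_n\otimes W_n$.*

*Proof.* Let $G_k=(\mathbb Z/2)^{3k}$. A *signed character* is a function $\pm\chi$, where $\chi$ is a character. For $k\ge1$ and $1\le i\le2^k$, choose signed characters $u^0_{k,i}$ and $w^0_{k,i}$ of $G_k$, and $v^0_{k,i}$ of $G_{k+1}$. Make all choices independently and uniformly at random. For two such families write
$$[f,f']_k=2^{-k}\sum_{i=1}^{2^k}f_{k,i}\otimes f'_{k,i}.$$

At most $2^{k+2}$ of the chosen functions live on $G_k$. The probability that two of them are proportional is at most $2^{2k+3}2^{-3k}$. If no two are proportional, they are pairwise orthogonal.

The kernels $[u^0,u^0]_k$, $[v^0,v^0]_k$ and $[w^0,w^0]_k$ equal $1$ on the diagonal. Each of their off-diagonal entries is an average of $2^k$ independent uniform signs, and so is each entry of $[u^0,v^0]_k$. There are at most $2^{6k+8}$ such entries. By Hoeffding's inequality, the probability that one of them exceeds $2^{-k/4}$ in modulus is at most $2^{6k+9}\exp(-2^{k/2-1})$.

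Both bounds are summable in $k$. By Borel–Cantelli, there are a choice of functions and an index $k_0$ such that neither event occurs for any $k\ge k_0$. We keep only the indices $k\ge k_0$.

Put $G=\bigsqcup_{k\ge k_0}G_k$, and $\mu(g)=k^{-2}|G_k|^{-1}$ for $g\in G_k$. Extend all functions by zero, and set
$$u_{k,i}=k\,u^0_{k,i},\qquad w_{k,i}=k\,w^0_{k,i},\qquad v_{k,i}=(k+1)\,v^0_{k,i}.$$
Together these form a real orthonormal system in $L^2(\mu)$.

Let $D_k(g,h)=k^2$ if $g=h\in G_k$, and $D_k(g,h)=0$ otherwise. Each of the kernels
$$[u,u]_k-D_k,\quad[w,w]_k-D_k,\quad[v,v]_k-D_{k+1},\quad[u,v]_k,\quad[v,u]_k$$
has supremum norm at most $\varepsilon_k=(k+1)^22^{-k/4}$. Note that $\sum\varepsilon_k<\infty$.

Put $a^\pm_{k,i}=u_{k,i}\pm v_{k,i}$. Let $A^\pm$ be the span of all the $a^\pm_{k,i}$, and let $W_n$ be the span of the $w_{n,i}$. Orthonormality gives (K1). Expanding $[a^+,a^-]_k$ gives
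$$\|[a^+,a^-]_k+D_{k+1}-D_k\|_\infty\le4\varepsilon_k .$$
Hence, with $s_n=\sum_{k_0\le k<n}[a^+,a^-]_k$, the finitely supported kernels $s_n+D_n$ converge uniformly to some $c\in c_0(G\times G)$. The kernels $c_n=s_n+[w,w]_n$ have the same limit, which proves (K4).

If $h\in G_k$, then for $n>k$ we have $D_n(\cdot,h)=0$ and $s_n(\cdot,h)=s_{k+1}(\cdot,h)\in A^+$. The same argument applies to rows, which proves (K2).

Finally, integration over the diagonal is continuous for the supremum norm. It gives $0$ on $s_n$ and $1$ on $D_n$, which proves (K3). ∎

## 4. Proof of Theorem B

Let $H$ be the closure of $A^+$ in $L^2(\mu)$. For $0\le\omega\in L^2(\mu)$, the set
$$K_\omega=\{m\in H:|m|\le\omega\}$$
is norm compact, because it is closed and bounded and has uniformly small tails. Let $X_1$ be the dual $H'$, with the topology given by the directed family of seminorms
$$p_\omega(x)=\sup_{m\in K_\omega}|x(m)| .$$
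Since $m\in K_{|m|}$, every evaluation $x\mapsto x(m)$ is continuous. So $X_1$ is Hausdorff, and its bounded sets are norm bounded by Banach–Steinhaus.

**Completeness.** A Cauchy net converges, uniformly on every $K_\omega$, to a linear functional $x$ on $H$ that is bounded on every $K_\omega$. If $x$ were discontinuous, there would be $m_n\in H$ with $\|m_n\|\le2^{-n}$ and $|x(m_n)|\ge n$. But all the $m_n$ lie in $K_\omega$ for $\omega=\sum|m_n|$, a contradiction. Thus $x\in X_1$.

**The approximation property.** Let $P_n$ be the partial sum projections for an orthonormal basis of $H$. The maps $x\mapsto x\circ P_n$ are continuous finite rank operators on $X_1$. By compactness of $K_\omega$,
$$\sup_{\|x\|\le1}p_\omega(x-x\circ P_n)=\sup_{m\in K_\omega}\|m-P_nm\|\longrightarrow0 .$$
So these maps converge to the identity uniformly on bounded sets. Hence $X_1$ has AP, and the dual basis is a Schauder basis of $X_1$.

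**Failure of the trace property.** For $h\in G$ define $x_h\in X_1$ by $x_h(m)=\mu(h)m(h)$. Since $\mu$ is finite,
$$\sum_hp_\omega(x_h)\le\int\omega\,d\mu<\infty\qquad\text{for every }\omega. \tag{4.1}$$
Thus $t=\sum_hx_h\otimes e_h$ converges in $X_1\hat\otimes\ell^1(G)$. Together with the duality between $\ell^1(G)$ and $c_0(G)$, it forms a triple $\hat F$ for the thick map
$$F:c_0(G)\to X_1,\qquad F\xi=\sum_h\xi_hx_h .$$

Define $J:X_1\to c_0(G)$ by $(Jx)_h=x(c(\cdot,h))$. It takes values in $c_0(G)$ because $c\in c_0(G\times G)$. It is continuous because all columns of $c$ lie in $K_\omega$ for the constant function $\omega=\|c\|_\infty$.

For $x\in X_1$ and $m\in H$,
$$(FJx)(m)=x\Big(\sum_hc(\cdot,h)\,m(h)\,\mu(h)\Big).$$
The series converges absolutely in $H$. Its value at $g$ is $\int c(g,\cdot)\,m\,d\mu$, which is zero by (K1) and (K2). Hence $\Psi(\hat F\circ J)=FJ=0$. On the other hand,
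$$\widehat{\mathrm{tr}}(\hat F\circ J)=\sum_h(Jx_h)_h=\sum_h\mu(h)c(h,h)=1 .$$
So $X_1$ fails TP.

By (4.1), $\sum_h\|Jx_h\|<\infty$. Therefore $JF\xi=\sum_h\xi_hJx_h$ is a nuclear representation of $JF$, and the same sum shows that its trace is $1$. ∎

## 5. Proof of Theorem C

### 5.1 A compact operator

For Banach spaces $M$ and $E$, we identify the algebraic tensor product $M\otimes E$ with the operators $M'\to E$ of the form $y\mapsto\sum_{j\le l}y(m_j)e_j$.

**Proposition 5.1.** *There are Banach spaces $M,E$ and an operator $T:M'\to E$ with dense range, such that:*

* **(T1)** *$\|Ty\|=\sup_{m\in K}|y(m)|$ for some norm compact set $K\subset M$;*
* **(T2)** *$T$ is not in the operator norm closure of $M\otimes E$;*
* **(T3)** *there is a norm bounded net $T_\alpha\in M\otimes E$ with $T_\alpha y\to Ty$ weakly for every $y\in M'$.*

*Proof.* Let $\Omega=\{\pm1\}^{\mathbb N}$, with its Haar probability measure and coordinate functions $r_i$. Put
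$$R=\{(r_i-r_j)/\sqrt2:\ i<j\}.$$
Every $\rho\in R$ satisfies $\int(1+\rho)(1-\rho)=0$. Let $(\rho_n)_{n\ge k_0}$ list each element of $R$ infinitely often.

Give $S=G\times\Omega$ the product measure. In $C_0(S)$, with the supremum norm, define
$$M_0=\overline{\mathrm{span}}\Big(A^+\otimes C(\Omega)\ \cup\ \bigcup_nW_n\otimes(1+\rho_n)\Big),$$
$$E=\overline{\mathrm{span}}\Big(A^-\otimes C(\Omega)\ \cup\ \bigcup_nW_n\otimes(1-\rho_n)\Big).$$
Then $M_0\perp E$. Indeed, (K1) covers all pairs of generators except those from the same $W_n$, and for those the integral over $\Omega$ vanishes.

A bounded kernel $\kappa$ on $S\times S$ whose columns $\kappa(\cdot,s)$ lie in $M_0$ defines an operator $M_0'\to\ell^\infty(S)$, namely $y\mapsto(y(\kappa(\cdot,s)))_s$. Its norm is exactly $\|\kappa\|_\infty$.

For $\varphi,\psi\in C(\Omega)$, let $T^{\varphi,\psi}$ be the operator with kernel $c(g,h)\varphi(\omega)\psi(\omega')$. Thus
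$$T^{\varphi,\psi}y=L_\varphi y\otimes\psi,\qquad\text{where }(L_\varphi y)(h)=y(c(\cdot,h)\otimes\varphi).$$
Extend $y$ to $C_0(S)$ by Hahn–Banach. The functional $f\mapsto y(f\otimes\varphi)$ on $c_0(G)$ is given by some $\xi\in\ell^1(G)$. So $L_\varphi y=\sum_g\xi_g\,c(g,\cdot)$ lies in the uniform closure of $A^-$, and $T^{\varphi,\psi}$ maps into $E$.

We first prove (T2) and (T3) for $T_0=T^{1,1}:M_0'\to E$.

*Proof of (T2).* The functional $\kappa\mapsto\int_S\kappa(s,s)$ has norm at most $\mu(G)$. It vanishes on $M_0\otimes E$, since $M_0\perp E$. It equals $1$ on the kernel of $T_0$, by (K3). So the distance from $T_0$ to $M_0\otimes E$ is at least $1/\mu(G)$.

*Proof of (T3).* Fix $\rho\in R$. Whenever $\rho_n=\rho$, the kernel
$$c_n(g,h)\,(1+\rho(\omega))\,(1-\rho(\omega'))$$
belongs to $M_0\otimes E$. By (K4), $T^{1+\rho,1-\rho}$ therefore lies in the norm closure of $M_0\otimes E$. Its norm is at most $(1+\sqrt2)^2\|c\|_\infty<6\|c\|_\infty$. So it suffices to show that $T_0$ lies in the weak operator closure of $\{T^{1+\rho,1-\rho}:\rho\in R\}$.

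Fix $y_1,\dots,y_l\in M_0'$ and $e_1',\dots,e_l'\in E'$. We have
$$|(L_{r_i}y_j)(h)|\le\|y_j\|\,\|c(\cdot,h)\|_\infty,$$
and the right side belongs to $c_0(G)$ as a function of $h$. So each sequence $(L_{r_i}y_j)_i$ is relatively compact in $c_0(G)$.

Choose $i_1<i_2<\cdots$ such that, for every $j$, the vectors $L_{r_{i_k}}y_j$ converge in norm and the bounded scalars $e_j'(L_1y_j\otimes r_{i_k})$ converge. For $\rho=(r_{i_k}-r_{i_{k+1}})/\sqrt2$ we get
$$e_j'\big((T^{1+\rho,1-\rho}-T_0)y_j\big)=e_j'\big(L_\rho y_j\otimes(1-\rho)\big)-e_j'\big(L_1y_j\otimes\rho\big).$$
Both terms tend to $0$ as $k\to\infty$. This proves (T3) for $T_0$.

*Dense range and (T1).* The space $E$ is separable. Choose $e_j\in E$ with dense span and $\|e_j\|\le2^{-j}$. Put
$$M=M_0\oplus\ell^2,\qquad T(y,\xi)=T_0y+\sum_j\xi_je_j .$$
Then $T$ has dense range. Property (T2) follows by restriction to $M_0'$. Property (T3) persists because the added operator is a norm limit of elements of $\ell^2\otimes E$.

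For $s=(h,\omega)$, the value of $T(y,\xi)$ at $s$ is the value of $(y,\xi)$ on
$$m_s=\big(c(\cdot,h)\otimes1,\ (e_j(s))_j\big)\in M.$$
The first components form a null family indexed by $h$, and the second lie in a Hilbert cube. So the closure $K$ of $\{m_s:s\in S\}$ is compact, and (T1) holds. ∎

### 5.2 The space $X_2$

Let $N=M'$. Call a seminorm on $N$ *admissible* if it has the form
$$y\mapsto\Big(\sum_j|y(m_j)|^2\Big)^{1/2},\qquad m_j\in M,\quad\sum_j\|m_j\|^2<\infty .$$
Call it *finite* if it can be written with only finitely many nonzero $m_j$.

Let $X_2$ be the space of finitely supported sequences $x=(x_n)_{n\ge1}$ in $N$. Let $\iota_n:N\to X_2$ be the coordinate inclusions, and put $\sigma x=\sum_nx_n$. Let $\mathcal Q$ be the family of seminorms
$$q(x)=\Big(\sum_nq_n(x_n)^2\Big)^{1/2},$$
where every $q_n$ is admissible and all but finitely many $q_n$ are finite. This family is directed and closed under positive multiples, and its local Banach spaces are Hilbert spaces.

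Give $X_2$ the Hausdorff topology generated by $\mathcal Q$ and the single further seminorm
$$r(x)=\|T\sigma x\| .$$

For $m\in M$, Cauchy–Schwarz gives
$$|(\sigma x)(m)|\le\Big(\sum_n2^n|x_n(m)|^2\Big)^{1/2}. \tag{5.1}$$
So $x\mapsto(\sigma x)(m)$ is $\mathcal Q$-continuous. By Banach–Steinhaus, $\sigma$ maps bounded sets to norm bounded sets. By (T1), $r$ is lower semicontinuous for the $\mathcal Q$-topology.

**$X_2$ is complete.** Let $(x^\alpha)$ be a Cauchy net. The limits $x_n(m)=\lim_\alpha x_n^\alpha(m)$ define linear functionals $x_n$ on $M$.

The formula for $q\in\mathcal Q$ makes sense, with values in $[0,\infty]$, for any sequence of linear functionals on $M$. Passing to the limit in finite partial sums shows that $q(x-x^\alpha)\to0$. In particular, $q(x)<\infty$ for every $q\in\mathcal Q$.

If some $x_n$ were unbounded, we could choose $m_j$ with $\|m_j\|\le2^{-j}$ and $|x_n(m_j)|\ge1$. This would give a $q\in\mathcal Q$ with $q(x)=\infty$.

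If infinitely many $x_n$ were nonzero, we could choose $m_n$ with $x_n(m_n)=1$ for those $n$, and take $q_n(y)=|y(m_n)|$. Again $q(x)=\infty$.

Hence $x\in X_2$, and $x^\alpha\to x$ in the $\mathcal Q$-topology. Lower semicontinuity then gives
$$r(x-x^\alpha)\le\liminf_\beta r(x^\beta-x^\alpha)\longrightarrow0 .$$

**$X_2$ fails AP.** A bounded weak\* convergent net in $N$ converges for every admissible seminorm. By (T1), it also converges for $\|T\cdot\|$. So $\iota_1$ is continuous on the unit ball $B_N$ with its weak\* topology, and $\iota_1(B_N)$ is compact.

For each $\varphi\in X_2'$, the functional $\varphi\iota_1$ is weak\* continuous on $B_N$. It therefore belongs to $M$, by the Krein–Šmulian theorem.

Consequently, if $P$ is a continuous finite rank operator on $X_2$, then $T\sigma P\iota_1\in M\otimes E$. Moreover,
$$\sup_{x\in\iota_1(B_N)}r(Px-x)=\|T\sigma P\iota_1-T\| .$$
By (T2), this is bounded below by a positive constant independent of $P$. So $X_2$ fails AP.

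**$X_2$ has NT.** By subtracting two representations, it suffices to consider a nuclear representation of zero,
$$\sum_i\lambda_i\varphi_i(\cdot)\,x^i=0,$$
and to show that $\sum_i\lambda_i\varphi_i(x^i)=0$.

By equicontinuity, there are $q\in\mathcal Q$ and $C>0$ with $|\varphi_i|\le q+Cr$ for all $i$. Let $\pi:X_2\to H_q$ be the map to the Hilbert space associated with $q$. Hahn–Banach, applied in $H_q\oplus E$, gives
$$\varphi_i=\psi_i\pi+e_i'T\sigma,\qquad\psi_i\in H_q',\ \|\psi_i\|\le1,\qquad e_i'\in E',\ \|e_i'\|\le C .$$

Since $X_2$ is complete, we obtain continuous operators
$$U=\sum_i\lambda_i\psi_i(\cdot)x^i:H_q\to X_2,\qquad V=\sum_i\lambda_ie_i'(\cdot)x^i:E\to X_2 .$$
They satisfy
$$U\pi+VT\sigma=0. \tag{5.2}$$

*Both $U$ and $V$ have finite rank.* Choose $n$ such that $q_n$ is finite. Then $N_0=\ker q_n$ has finite codimension in $N$, and $\pi\iota_n$ vanishes on $N_0$. Since $\sigma\iota_n=\mathrm{id}$, equation (5.2) shows that $V$ vanishes on $\overline{T(N_0)}$. This subspace has finite codimension in $E$, because $T$ has dense range. So $V$ has finite rank. By (5.2) and the density of the range of $\pi$, so does $U$.

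In the rest of the proof, $\mathrm{tr}$ denotes the ordinary trace of a finite rank operator. On a Hilbert space every nuclear representation computes the trace, so
$$\sum_i\lambda_i\psi_i(\pi x^i)=\mathrm{tr}(\pi U)=\mathrm{tr}(U\pi). \tag{5.3}$$

Write $V=\sum_{k\le l}f_k(\cdot)z^k$, with $f_k\in E'$ and $z^k\in X_2$. For every $A\in M\otimes E$,
$$\sum_i\lambda_ie_i'(A\sigma x^i)=\sum_{k\le l}f_k(A\sigma z^k).$$
Indeed, for $A=m\otimes e$ both sides equal $(\sigma Ve)(m)$, by the continuity in (5.1).

Apply this identity to the net $T_\alpha$ of (T3). The families $(T_\alpha)$, $(e_i')$ and $(\sigma x^i)$ are norm bounded, so the tails of the left side are small uniformly in $\alpha$. We may therefore pass to the limit:
$$\sum_i\lambda_ie_i'(T\sigma x^i)=\sum_{k\le l}f_k(T\sigma z^k)=\mathrm{tr}(VT\sigma). \tag{5.4}$$

Adding (5.3) and (5.4), and using (5.2), gives
$$\sum_i\lambda_i\varphi_i(x^i)=\mathrm{tr}(U\pi+VT\sigma)=0 .$$
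This proves Theorem C and completes the proof of the Main Theorem. ∎

## 6. Proof of Theorem D

By (2.1), there are continuous seminorms $p$ on $X$ and $q$ on $Y$ such that $\hat f=\hat f_0\circ\pi_q$ and $g=g_0\pi_p$. Here $\hat f_0=(Y_q',t,\mathrm{ev})$ is a triple from $Y_q$ to $X$, and $g_0:X_p\to Y$ is thick. Put
$$f_0=\Psi(\hat f_0),\qquad f_1=\pi_pf_0,\qquad g_1=\pi_qg_0 .$$

The maps $f_1$ and $g_1$ are thick maps between Banach spaces. So we can write
$$(\pi_p\otimes\mathrm{id})t=\sum_i\lambda_i\,x_i\otimes y_i',\qquad g_1=\sum_j\nu_j\,x_j'(\cdot)\,y_j,$$
where $\lambda_i,\nu_j\ge0$ are summable and all vectors and functionals have norm at most $1$. By cyclicity of $\widehat{\mathrm{tr}}$,
$$\mathrm{tr}(f,g)=\widehat{\mathrm{tr}}(\pi_p\circ\hat f_0\circ g_1)=\sum_{i,j}\lambda_i\nu_j\,y_i'(y_j)\,x_j'(x_i).$$

Factor $f_1=A_1A_2$ through $\ell^2$, with $A_2y=(\sqrt{\lambda_i}\,y_i'(y))_i$ and $A_1\xi=\sum_i\sqrt{\lambda_i}\,\xi_ix_i$. Factor $g_1=B_1B_2$ in the same way.

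The operators $A_2B_1$ and $B_2A_1$ on $\ell^2$ have matrix entries $\sqrt{\lambda_i\nu_j}\,y_i'(y_j)$ and $\sqrt{\lambda_i\nu_j}\,x_j'(x_i)$. Both are therefore Hilbert–Schmidt. Hence $L=A_2B_1B_2A_1$ is trace class, with trace $\mathrm{tr}(f,g)$. By Lidskii's theorem, its eigenvalues are absolutely summable, with sum $\mathrm{tr}(f,g)$.

For linear maps $P,Q$ in opposite directions and $z\ne0$, the map $Q$ is an isomorphism from $\ker(PQ-z)^n$ onto $\ker(QP-z)^n$. So $PQ$ and $QP$ have the same nonzero eigenvalues, with the same algebraic multiplicities. Apply this first to $fg=(f_0g_1)\pi_p$, and then to $\pi_pf_0g_1=A_1(A_2B_1B_2)$. It follows that $fg$ and $L$ have the same nonzero eigenvalues and multiplicities. ∎

This gives a formula for the partition functions that motivated [ST].

**Corollary 6.1.** *Let $\mathcal E$ be a Riemannian field theory with values in* TV, *in the sense of [ST, §2]. Let $\Sigma$ be a bordism from an object to itself, and let $\Sigma_{gl}$ be the closed manifold obtained by gluing its ends. Then $\mathcal E(\Sigma_{gl})$ is the absolutely convergent sum of the eigenvalues of $\mathcal E(\Sigma)$. No hypothesis on the state space is needed.*

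*Proof.* Cutting off a collar writes $\Sigma=\Sigma_1\circ\Sigma_2$ as a composite of two bordisms. By [ST, Theorem 2.1], $\mathcal E(\Sigma_{gl})$ is the trace pairing of the thick maps $\mathcal E(\Sigma_1)$ and $\mathcal E(\Sigma_2)$. Now apply Theorem D. ∎

**Remark.** In a general symmetric monoidal category, the composite does not determine the pairing. In $\mathbb Z/4$-modules, let $g:\mathbb Z/2\to\mathbb Z/4$ be the inclusion and $f:\mathbb Z/4\to\mathbb Z/2$ the quotient map. Both are thick, since each starts or ends at the unit object. Here $fg=0$, but $\mathrm{tr}(f,g)=2\ne0$.
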